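\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title[Resilience of tight Hamilton cycles]{Resilience of tight Hamilton cycles in random hypergraphs: the optimal density}
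\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all $k\ge3$ and $\gamma>0$ there is a constant $C$ such that, for $p\ge C\log n/n$, with high probability every spanning subgraph of the random $k$-uniform hypergraph $\cH^k(n,p)$ with minimum codegree at least $(1/2+\gamma)pn$ has a tight Hamilton cycle. The constant $1/2$ and the order of $p$ are optimal. The statement was previously known for $p\ge n^{-1+\gamma}$.

The proof analyses a breadth-first search through all tight paths at once. We show that the $(k-1)$-sets at which this search behaves badly are smoothly distributed, and deduce that the search can be steered until it covers every vertex.
\end{abstract}

\maketitle

\section{Introduction and main results}

By Dirac's theorem, a graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian. Answering a question of Sudakov and Vu~\cite{SV}, Lee and Sudakov showed that this remains asymptotically true relative to a sparse random graph. As usual, \emph{whp} means with probability tending to $1$ as $n\to\infty$.

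\begin{theorem}[\cite{LS}]\label{thm:graph}
For every $\gamma>0$ there is a constant $C$ such that, if $p\ge C\log n/n$, then whp every spanning subgraph of $G(n,p)$ with minimum degree at least $(1/2+\gamma)pn$ is Hamiltonian.
\end{theorem}

We study the corresponding problem for $k$-uniform hypergraphs. A \emph{tight path} is a sequence of distinct vertices in which any $k$ consecutive vertices form an edge, and a \emph{tight Hamilton cycle} is a cyclic ordering of all the vertices with the same property. We write $a+x$ for $a\cup\{x\}$, and call $x$ a \emph{neighbour} of a $(k-1)$-set $a$ if $a+x$ is an edge. The \emph{minimum codegree} is the least number of neighbours of a $(k-1)$-set. In the random hypergraph $\cH^k(n,p)$, each $k$-subset of $[n]$ is an edge independently with probability $p$.

Our main result extends Theorem~\ref{thm:graph} to every uniformity.

\begin{theorem}\label{thm:main}
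For every $k\ge3$ and $\gamma>0$ there is a constant $C$ such that, if $p\ge C\log n/n$, then whp every spanning subgraph of $\cH^k(n,p)$ with minimum codegree at least $(1/2+\gamma)pn$ contains a tight Hamilton cycle.
\end{theorem}

The range of $p$ is optimal up to the value of $C$: for $p\le\log n/n$, whp some $(k-1)$-set has no neighbour, so no subgraph satisfies the hypothesis. The constant $1/2$ is also optimal, as one sees by intersecting $\cH^k(n,p)$ with the non-Hamiltonian hypergraph of minimum codegree $n/2-O(1)$ found by Katona and Kierstead~\cite{KK}.

The case $p=1$ is a theorem of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The closest earlier result is due to Allen, Parczyk and Pfenninger~\cite{APP}, who proved the statement for $p\ge n^{-1+\gamma}$ and left open how small $p$ may be. To our knowledge their bound has not been improved. For perfect matchings, the analogue of Theorem~\ref{thm:main} was proved by Ferber and Hirschfeld~\cite{FH}. Tight Hamilton cycles in $\cH^k(n,p)$ itself appear when $p$ has order $1/n$~\cite{DF,FKNP}, and the same holds in random subgraphs of a fixed hypergraph of large codegree~\cite{KMP}. Those results do not allow an adversary to delete edges after seeing the random hypergraph. The constructive methods of~\cite{ABKP,AKPP} require $p\ge C\log^3n/n$ even without an adversary.

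Our starting point is an idea of Cooley, Kang and Koch~\cite{CKK}. They control a breadth-first search on $j$-sets by showing that certain collections of $j$-sets are \emph{smooth}: no smaller set lies in too many of their members. Only an upper bound on these degrees is needed, and it fails with exponentially small probability. They also distinguish steps which \emph{jump} to a given set of vertices from steps which \emph{pivot} at it. We apply these ideas to a search on $(k-1)$-tuples which remembers the vertices it has used. Here it is the collection of exceptional tuples that we prove to be smooth. These tuples may form a constant proportion of all tuples, but smoothness ensures that the error they cause is small compared with the growth of the search, however slow that growth is.

Throughout the paper we fix $k\ge3$ and $0<\gamma<1$, and set
$$
j:=k-1,\qquad \beta:=\frac{\gamma}{100},\qquad M:=2\lceil 2/\beta\rceil,\qquad \theta:=\Big(1+\frac{\gamma}{280k}\Big)^{-1}.
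$$
We choose further constants from right to left, each sufficiently small in terms of the previous ones, so that
$$
1/C\ll\delta,\xi\ll1/\Lambda\ll1/K\ll\eps\ll c\ll\gamma,1/k,
$$
with $\Lambda$ an integer, and we take $n$ large. Unless stated otherwise, implicit constants depend only on $k$ and $\gamma$. It will be enough to treat $p=C\log n/n$. We put
$$
s:=\lceil K/p\rceil,\qquad L:=\Big\lceil\frac{4\log n}{\log(1/\theta)}\Big\rceil .
$$
We write $\Gamma=\cH^k(n,p)$, and $G$ always denotes a spanning subgraph of $\Gamma$ with minimum codegree at least $(1/2+\gamma)pn$.

Let $\Omega\subset[n]$. A \emph{state of level $t$ in $\Omega$} is a pair $(Y,a)$, where $Y$ is a $t$-subset of $\Omega$ and $a$, the \emph{end}, is a $j$-tuple of distinct vertices of $Y$. We identify a tuple with its underlying set when the order is irrelevant. Write $a=(z,b)$, where $b$ is a $(j-1)$-tuple. For $x\in\Omega\setminus Y$, the \emph{shift} of $(Y,a)$ by $x$ is the state $(Y+x,(b,x))$. If $a+x\in G$, then the shift is a \emph{successor} of $(Y,a)$, and $(Y,a)$ is its \emph{predecessor}. A family $\cR$ of states is \emph{closed} if it contains all successors of its members. For instance, the states reached by a breadth-first search from given initial states form a closed family, whose generations are its levels. For graphs, this search is the algorithm of Held and Karp~\cite{HK}.

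Given $\cR$, let $\rho(Y)$ be the proportion of $j$-tuples $a$ in $Y$ with $(Y,a)\in\cR$. We call $Y$ \emph{rich} if $\rho(Y)\ge1/2$ and \emph{full} if $\rho(Y)\ge1-2\eps$. For a uniformly random $t$-set $Y\subset\Omega$ and a uniformly random $x\in\Omega\setminus Y$, let
\begin{gather*}
\rho_t:=\EE\rho(Y),\qquad P_t:=\PP(Y\text{ is rich}),\qquad Q_t:=\PP(Y\text{ is rich but not full}),\\
B_t:=\PP(\text{exactly one of $Y$ and $Y+x$ is rich}).
\end{gather*}
We work with a cut-off level $T$, and set any such quantity to zero if it involves a level outside $[j,T]$. For a sequence $(X_t)_{t\in\ZZ}$ we define the local average
$$
\overline X_t:=\sum_{i\in\ZZ}w_iX_{t+i},\qquad\text{where}\quad w_i:=\frac{1-\theta}{1+\theta}\,\theta^{|i|}.
$$

\begin{theorem}\label{thm:growth}
Whp $\Gamma$ has the following property for every $G$. Let $|\Omega|\ge(1-\beta)n$, let $t_0\ge s$ and $4t_0\le T\le\beta n$, and let $\cR$ be a closed family in $\Omega$ with no states of level below $t_0$.
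\begin{enumerate}[(a)]
\item For every integer $t\le T/2$,
$$
\overline B_t+\overline Q_t\le\eps^{-2}\big(\overline P_{t+1}-\overline P_t\big)+n^{-3}\big(\overline P_{t-L}+\overline P_{t+L}\big)+e^{-ct_0}.
$$
\item If $\rho_{t_0}\ge1-4\eps$, then $\rho_t\ge1-\sqrt\eps$ for all $2t_0\le t\le T/2$.
\item If $t_0\ge\delta n$, then the proportion of $2t_0$-sets $Y\subset\Omega$ with $\rho(Y)>0$ is at most
$$
e^{o(n)}\Big(\sum_{u=t_0}^{3t_0}P_u+e^{-ct_0}\Big),
$$
where the $o(n)$ term is uniform in all the choices above.
\end{enumerate}
\end{theorem}

Part~(a) says that, when the family of rich sets grows slowly, it has a small boundary. This has content even if the family is exponentially sparse.

In Section~\ref{sec:application} we deduce Theorem~\ref{thm:main}. A family with a small boundary becomes much denser when some vertices are fixed, and $O(\log n)$ rounds of this bring its density close to $1$. Section~\ref{sec:prelim} establishes smoothness. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:growth}, treating jumps in Proposition~\ref{prop:jumps} and pivots in Proposition~\ref{prop:pivots}.

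\section{Application of Theorem~\ref{thm:growth}: proof of Theorem~\ref{thm:main}}\label{sec:application}

Assume that $\Gamma$ is as in Theorem~\ref{thm:growth}, and fix $G$. We will assemble the cycle from $M$ paths, each of which runs from a fixed tuple to a random one.

A \emph{frame} consists of $j$-tuples $r_1,\dots,r_{M/2}$ and sets $W_1,\dots,W_M$, all pairwise disjoint. Its \emph{size} is the number of vertices it uses, and $\Omega$ denotes the set of remaining vertices. The \emph{root} of index $2l-1$ is $r_l$, and the root of index $2l$ is $r_l$ reversed. Let $\cR_i$ consist of the states $(Y,a)$ in $\Omega$ for which $G$ has a tight path that starts with the $i$-th root, continues through exactly the vertices of $W_i\cup Y$, and ends with $a$. Each $\cR_i$ is closed, and remains so if we restrict it to a subset of $\Omega$ or discard its levels below some $t_0$. We write $\rho^i(Y)$ for $\rho(Y)$ with respect to $\cR_i$.

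For $\bu=(u_1,\dots,u_M)$, let $Y_1,\dots,Y_M$ be uniformly random disjoint subsets of $\Omega$ with $|Y_i|=u_i$. The words rich and full, applied to $Y_i$, refer to $\cR_i$. Let $P(\bu)$ be the probability that all the $Y_i$ are rich. We first find a frame for which this probability is not too small. Set $t_1:=\lceil\delta n\rceil$.

\begin{lemma}\label{lem:start}
There is a frame with all $W_i$ empty such that $P(\bu)\ge e^{-o(n)}$ for some $\bu\in[t_1,3t_1]^M$.
\end{lemma}

\begin{proof}
Let $\cR$ be the smallest closed family in $[n]$ containing every state of level $s$. By Theorem~\ref{thm:growth}(b), it contains all but a $\sqrt\eps$-proportion of the states $(X,a)$ of level $2t_1+s$. For each of these members of $\cR$, there is a tight path in $X$ on $2t_1+j$ vertices that ends with $a$.

Choose disjoint tuples $r_1,\dots,r_{M/2}$ and sets $X_1,\dots,X_M$ of size $2t_1+s-j$ uniformly at random. Adding the $i$-th root to $X_i$, and taking its reverse as the end, gives a uniformly random state. So with probability at least $1-M\sqrt\eps\ge1/2$, every $X_i$ contains a $2t_1$-set $Y$ with $\rho^i(Y)>0$. Fix the roots so that the conditional probability is at least $1/2$. Taking a random $2t_1$-subset $Y_i$ of each $X_i$, and using $s=o(n)$, we obtain
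$$
\PP\big(\rho^i(Y_i)>0\text{ for all }i\big)\ge\tfrac12\tbinom ns^{-M}=e^{-o(n)}.
$$

Now condition on $Y_2,\dots,Y_M$, and apply Theorem~\ref{thm:growth}(c) to $\cR_1$ in the rest of $\Omega$, with $t_0=t_1$ and $T=4t_1$. Averaging shows that, for some $u_1\in[t_1,3t_1]$, the probability remains $e^{-o(n)}$ when $Y_1$ is given size $u_1$ and is required to be rich. Repeat this for $i=2,\dots,M$.
\end{proof}

To improve a frame we use the following lemma, which is proved in Appendix~\ref{app:restrict}. It is a simple instance of the known principle that a poorly expanding family of sets becomes denser under a suitable restriction; see~\cite{KLLM,KMMS}.

\begin{lemma}\label{lem:restrict}
Let $u_1,\dots,u_M>s$ have sum $U\le|\Omega|/2$, and let $\cA$ be a property of $(Y_1,\dots,Y_M)$ with probability $\mu>0$. For each $i$, suppose that when a random vertex of $Y_i$ is exchanged for a random vertex of $\Omega\setminus\bigcup_lY_l$, the probability that $\cA$ holds before but not after the exchange is at most $\kappa\mu$. Let $Z_i$ be a random $s$-subset of $Y_i$, and let $\bW:=(Y_i\setminus Z_i)_{i\le M}$. Then
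$$
\EE\big[\PP(\cA\mid\bW)^2\big]\ge\mu\Big(1-\frac{3\kappa U}{\min_iu_i-s}\Big)_+^{Ms},
$$
where $x_+:=\max\{x,0\}$.
\end{lemma}

The next lemma halves the exponent $h$, relative to the level. The plan of making logarithmically many such rounds is reminiscent of~\cite{ALWZ,FKNP}.

\begin{lemma}\label{lem:halve}
Let $s\le t_0\le t_1$ and $\eps\le h\le\xi t_0$. Suppose that a frame of size at most $\beta n/2$ satisfies $P(\bu^0)\ge e^{-h}$ for some $\bu^0\in[t_0,3t_0]^M$. Then at most $M(M+3)\Lambda t_0$ vertices can be added to the sets $W_i$ so that, in the new frame, random disjoint $s$-sets $Z_1,\dots,Z_M\subset\Omega$ satisfy
$$
\PP\big(\rho^i(Z_i)\ge1-3\eps\text{ for all }i\big)\ge\exp\Big(-\frac{hs}{2t_0}\Big).
$$
\end{lemma}

\begin{proof}
In this proof implicit constants may also depend on $\eps$, but not on $\Lambda$. Discard all states of level below $t_0$, and use the cut-off $T:=2(M+3)\Lambda t_0$ in each coordinate. Note that $MT\le\beta n/4$.

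Let $B_i(\bu)$ be the probability that $Y_l$ is rich for all $l\ne i$ and that exactly one of $Y_i$ and $Y_i+x$ is rich, where $x$ is a random vertex of $\Omega\setminus\bigcup_lY_l$. Let $Q_i(\bu)$ be the probability that all the sets are rich but $Y_i$ is not full. A bar now denotes averaging in all $M$ coordinates, and $\be_i$ is the $i$-th unit vector. Condition on the sets $Y_l$ with $l\ne i$, apply Theorem~\ref{thm:growth}(a) to $\cR_i$ in the rest of $\Omega$, and average. For every $\bt\in\ZZ^M$ whose $i$-th coordinate $\bt_i$ is at most $T/2$, this gives
\begin{multline}\label{eq:joint}
\overline B_i(\bt)+\overline Q_i(\bt)\le\eps^{-2}\big(\overline P(\bt+\be_i)-\overline P(\bt)\big)\\
+n^{-3}\big(\overline P(\bt-L\be_i)+\overline P(\bt+L\be_i)\big)+e^{-ct_0}.
\end{multline}

We first find a point of slow growth. Set $H:=h+M\log(1/w_0)$ and $\eta:=H/(\Lambda t_0)$, so that $H=O(h)$ and $1/(\Lambda n)\le\eta\le\xi$. Choose $\bt\in\ZZ^M$ to maximise
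$$
\overline P(\bt)\exp\Big(-\eta\sum_i|\bt_i-\Lambda t_0|\Big).
$$
The value at $\bu^0$ is at least $e^{-(M+1)H}$. Hence
$$
\overline P(\bt)\ge e^{-(M+1)H}\qquad\text{and}\qquad\sum_i|\bt_i-\Lambda t_0|\le(M+1)\Lambda t_0.
$$
In particular \eqref{eq:joint} applies. Maximality also gives $\overline P(\bt\pm L\be_i)\le e^{\eta L}\overline P(\bt)\le n^{1/2}\overline P(\bt)$. As $\xi\ll c$, the second line of \eqref{eq:joint} is at most $n^{-2}\overline P(\bt)$.

If $\bt_i<\Lambda t_0$, then $\overline P(\bt+\be_i)\le e^{-\eta}\overline P(\bt)$, and the right-hand side of \eqref{eq:joint} would be negative. So $\Lambda t_0\le\bt_i\le(M+2)\Lambda t_0$ for all $i$. Since $\overline P(\bt+\be_i)\le e^{\eta}\overline P(\bt)$, we conclude that
$$
\sum_i\big(\overline B_i(\bt)+\overline Q_i(\bt)\big)=O(\eta)\overline P(\bt).
$$
The vectors $\bu$ with $|u_i-\bt_i|>t_0$ for some $i$ have total weight at most $2M\theta^{t_0}\le\overline P(\bt)/2$. Therefore some $\bu$ satisfies $(\Lambda-1)t_0\le u_i\le(M+3)\Lambda t_0$ for all $i$, and
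$$
P(\bu)>0,\qquad\sum_i\big(B_i(\bu)+Q_i(\bu)\big)=O(\eta)P(\bu).
$$

Fix this $\bu$, and let $\cA$ be the event that all the $Y_i$ are full. Its probability $\mu$ is at least $P(\bu)/2$. An exchange replaces $Y_i$ by another subset of $Y_i+x$, so it destroys $\cA$ with probability at most $2B_i(\bu)+Q_i(\bu)=O(\eta)\mu$. Moreover $U/(\min_iu_i-s)\le2M(M+3)$. Set $y:=hs/(4t_0)$. Since $\eta s=O(y/\Lambda)$, Lemma~\ref{lem:restrict} yields
$$
\EE\big[\PP(\cA\mid\bW)^2\big]\ge\mu e^{-O(\eta s)}\ge\mu e^{-y}.
$$

Let $\cA'$ be the event that, for every $i$, we have $(Y_i,a)\in\cR_i$ for at least a $(1-3\eps)$-proportion of the $j$-tuples $a$ in $Z_i$. Given $Y_i$, this proportion has mean $\rho^i(Y_i)$, and it changes by at most $j/s$ when one vertex of $Z_i$ is replaced. By Azuma's inequality, $\PP(\cA\setminus\cA')\le\mu Me^{-\eps^2s/(2j^2)}$. As $1/n\le y\le\xi s$, it follows that
$$
\EE\big[\PP(\cA\mid\bW)\,\PP(\cA'\mid\bW)\big]\ge\mu e^{-y}-\PP(\cA\setminus\cA')\ge\mu e^{-2y}.
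$$
So $\PP(\cA'\mid\bW)\ge e^{-2y}$ for some value of $\bW$. Add its $i$-th set to $W_i$, for each $i$. Given $\bW$, the sets $Z_i$ are uniformly random disjoint $s$-subsets of the new $\Omega$, and $\cA'$ is the event in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $p=C\log n/n$. Take the frame from Lemma~\ref{lem:start}, and apply Lemma~\ref{lem:halve} with $t_0=t_1$ and $h=\xi t_1$. Then apply Lemma~\ref{lem:halve} repeatedly with $t_0=s$ and $h=\xi s/2,\xi s/4,\dots$, until the exponent in its conclusion is at most $\eps$. This takes at most $2\log n$ rounds. Since $s=\lceil Kn/(C\log n)\rceil$, the size of the frame never exceeds
$$
Mk+M(M+3)\Lambda\,(t_1+2s\log n)\le\beta n/2.
$$
In the final frame, each $\cR_i$ contains at least a $(1-4\eps)$-proportion of the states of level $s$. By Theorem~\ref{thm:growth}(b), it contains at least a $(1-\sqrt\eps)$-proportion of the states of every level between $2s$ and $\beta n/3$.

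Partition $\Omega$ uniformly at random into $j$-tuples $a_1,\dots,a_{M/2}$ and sets $X_1,\dots,X_M$ whose sizes differ by at most one. Write $a_0:=a_{M/2}$, and let $a^{\mathrm{rev}}$ denote the reverse of $a$. Each of the states
$$
(X_{2l-1}\cup a_l,\,a_l)\qquad\text{and}\qquad(X_{2l}\cup a_{l-1},\,a_{l-1}^{\mathrm{rev}})
$$
is uniformly distributed in a level in the above range. As $M\sqrt\eps<1$, for some partition they belong to $\cR_{2l-1}$ and $\cR_{2l}$ respectively, for all $l$. This gives tight paths from $a_{l-1}$ to $r_l$ and from $r_l$ to $a_l$. These paths overlap only in their common end tuples and cover $[n]$, so together they form a tight Hamilton cycle.

Now let $p\ge p_0:=C\log n/n$, where $C$ is large enough for the above argument with $\gamma/2$ in place of $\gamma$. Whenever $\cH^k(n,p)$ has a subgraph violating the theorem, select one, and then keep each edge of $\cH^k(n,p)$ independently with probability $p_0/p$. By a Chernoff bound, whp the selected subgraph retains minimum codegree at least $(1/2+\gamma/2)p_0n$. It still has no tight Hamilton cycle, and the thinned hypergraph is distributed as $\cH^k(n,p_0)$. Hence a violating subgraph exists with probability $o(1)$.
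\end{proof}

\section{Preliminaries}\label{sec:prelim}

In this section we describe the states with too few successors or predecessors, and show that their ends are smoothly distributed. Set
$$
q:=\Big\lceil\frac{200k}{\gamma p}\Big\rceil,
$$
and note that $q=O(t/K)$ whenever $t\ge s$.

For a family $\cS$ of $j$-sets, let $V(\cS)$ be its union, and let $\ell(\cS)$ be the number of edges of $\Gamma$ containing at least two of its members. Join two members if their union is an edge of $\Gamma$. We call $\cS$ a \emph{cluster} if $2q<|\cS|\le4q$ and there is a $j$-set $u$ such that every component of $\cS$ has a member sharing at least $j-1$ vertices with $u$.

\begin{lemma}\label{lem:host}
There is a constant $A=A(k)$ such that whp $\Gamma$ has the following properties.
\begin{enumerate}[(P1)]
\item For every $(k-2)$-set $b$ and disjoint $Z,Z'\subset[n]\setminus b$, the number of $(z,x)\in Z\times Z'$ with $b+z+x\in\Gamma$ is at most $p|Z||Z'|+A\sqrt{pn|Z||Z'|}$.
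\item For every family $\cS$ of $j$-sets and every $Z\subset[n]$, the number of $(a,z)\in\cS\times Z$ with $a+z\in\Gamma$ is at most $2p|\cS||Z|+k^2|\cS|\log n+kn$.
\item If $|\cS|\le2q$, then $\ell(\cS)\le k|\cS|\log n$.
\item Every set $Z$ of at most $\log^3n$ vertices contains at most $2|Z|$ edges.
\item For $s\le t\le\beta n$, the sum of $(2t/n)^{|V(\cS)|}$ over all clusters is at most $e^{ct}$, and the sum over clusters with $\ell(\cS)\ge2t$ is at most $e^{-t/2}$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:host} in Appendix~\ref{app:host}. From now on we fix $\Gamma$ with these properties, a subgraph $G$, and a set $\Omega$ with $|\Omega|\ge(1-\beta)n$.

We begin with successors. Steering a path away from a small family of dangerous tuples is an idea also used in~\cite{AKPP}.

\begin{lemma}\label{lem:safe}
Some states can be designated \emph{safe} in such a way that the following holds for every $Y\subset\Omega$ with $|Y|\le\beta n$.
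\begin{enumerate}[(i)]
\item Every safe state $(Y,a)$ has at least $(1/2+\gamma/2)pn$ safe successors.
\item There is a family of at most $q$ $j$-sets that contains the end of every unsafe state $(Y',a)$ with $|Y'\setminus Y|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\cS$, let $\cS^+$ consist of the $j$-sets $a$ lying in at least $\gamma pn/10$ edges of $\Gamma$ that contain a member of $\cS\setminus\{a\}$. If $|\cS|\le q$, then $|\cS^+|\le|\cS|/2$. Indeed, otherwise the union of $\cS$ and a suitable part of $\cS^+$ has at most $2|\cS|$ members and $\ell$-value at least $|\cS|\gamma pn/(20k)$, contradicting (P3). Let $\langle\cS\rangle$ be the smallest family containing $\cS$ with $\langle\cS\rangle^+\subset\langle\cS\rangle$. Iterating $\cS'\mapsto\cS\cup(\cS')^+$ shows that $|\langle\cS\rangle|\le2|\cS|$ whenever $|\cS|\le q/2$.

Let $\cS_\tau(Y)$ consist of the $j$-sets with more than $\tau$ neighbours in $([n]\setminus\Omega)\cup Y$, with respect to $\Gamma$. Define
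$$
\cD(Y):=\langle\cS_{\gamma pn/5}(Y)\rangle,\qquad\cE_0(Y):=\langle\cS_{\gamma pn/10}(Y)\rangle,\qquad\cE_{i+1}(Y):=\cE_i(Y)^+.
$$
For $|Y|\le\beta n+1$, property (P2) gives $|\cS_{\gamma pn/10}(Y)|\le20k/(\gamma p)$. Hence $|\cE_0(Y)|\le q$ and $\cE_L(Y)=\emptyset$. Since $L\le\gamma pn/10$, we also have
\begin{equation}\label{eq:nested}
\cD(Y')\subset\cE_0(Y)\qquad\text{whenever }|Y'\setminus Y|\le L.
\end{equation}

Call $(Y,a)$ safe if there are $1\le i\le L$ and $Y_0\subset Y$ such that $|Y\setminus Y_0|=L-i$ and $a\notin\cD(Y_0)\cup\cE_i(Y_0)$. Taking $i=L$ shows that $(Y,a)$ is safe if $a\notin\cD(Y)$. Together with \eqref{eq:nested}, this proves (ii).

For (i), the end $a$ has at least $(1/2+\gamma)pn-\gamma pn/5-L$ neighbours in $\Omega\setminus Y$, with respect to $G$. Fewer than $\gamma pn/5$ of them give a new end in $\cD(Y_0)\cup\cE_{i-1}(Y_0)$. At least $(1/2+\gamma/2)pn$ successors remain. They are safe by definition if $i>1$, and by \eqref{eq:nested} if $i=1$.
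\end{proof}

Predecessors are more delicate, since a typical state of level $s$ has only a bounded number of them. We call every state \emph{$0$-supported}, and call $(X,a)$ \emph{$(d+1)$-supported} if at least $(1/2+\gamma/2)p|X|$ of its predecessors are $d$-supported.

Let $Y\subset\Omega$ have size $t$, where $s\le t\le\beta n$. A $j$-subset of $[n]$ is \emph{weak} if it has fewer than $(1/2+3\gamma/4)pt$ neighbours in $Y$, with respect to $G$. We declare the weak $j$-subsets of $Y$ \emph{bad}. Then, for as long as possible, we declare a further $j$-subset of $Y$ bad if it lies in at least $\gamma pt/12$ edges of $G[Y]$ that contain a set already declared bad.

\begin{lemma}\label{lem:supported}
If the end of $(Y,a)$ is not bad, then $(Y,a)$ is $d$-supported for all $d\le2L$.
\end{lemma}

\begin{proof}
Suppose not, and grow a tree rooted at $(Y,a)$. A node at depth $i$ will be a state $(X,a')$ that is not $(d-i)$-supported and whose end is not bad. In particular $i<d$. Now $a'$ has at least $(1/2+3\gamma/4)pt$ neighbours $z\in Y$. Fewer than $\gamma pt/12$ of the edges $a'+z$ contain a bad set, and fewer than $(1/2+\gamma/2)pt$ give a $(d-i-1)$-supported predecessor. Select $\lceil\gamma pt/6\rceil$ of the other neighbours. Those in $X$ give predecessors, which we take as the children of the node. Those outside $X$ lie in the ends of its ancestors.

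Let $g(\nu)$ be the number of distinct $j$-sets occurring as ends in the subtree of a node $\nu$. If the root has $g\le2L$, let $\nu$ be the root. Otherwise let $\nu$ be a deepest node with $g(\nu)>2L$. In both cases the depth of $\nu$ is at most $g(\nu)$, and $g(\nu)\le1+2L\lceil\gamma pt/6\rceil=o(\log^3n)$.

Let $Z$ be the union of the ends of $\nu$, its ancestors and its descendants. Then $|Z|\le j+2g(\nu)$, while $Z$ contains at least $g(\nu)\gamma pt/(6k)$ edges. As $pt\ge K$, this contradicts (P4).
\end{proof}

The next lemma is the smoothness statement on which the proof rests.

\begin{lemma}\label{lem:smooth}
Let $s\le t\le\beta n$, and let $Y$ be a random $t$-subset of $\Omega$. With probability at least $1-e^{-2ct}$, every $(j-1)$-set lies in at most $4q$ bad sets and in at most $\eps n/4$ weak sets.
\end{lemma}

\begin{proof}
We first show that, for every family $\cS$ of exactly $q$ $j$-sets and every $F\subset\Omega$ with $|F|\le4kq$,
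\begin{equation}\label{eq:weak}
\PP(\text{all members of $\cS$ are weak}\mid F\subset Y)\le e^{-\gamma^2t/400}.
\end{equation}
Give a vertex $z$ weight $|\{a\in\cS:a+z\in G\}|$. The total weight is at least $(1/2+\gamma)pnq$, and $k^2q\log n+kn\le\beta pnq$. By (P2), the vertices of weight above $4pq$ have total weight at most $2\beta pnq$, and those in $([n]\setminus\Omega)\cup F$ have total weight at most $5\beta pnq$. Reset all these weights to zero. The conditional expectation of the weight of $Y$ is then at least
$$
(1/2+\gamma-7\beta)\,pq\,(t-|F|)\ge(1/2+0.9\gamma)pqt.
$$
If all members of $\cS$ are weak, this weight is below $(1/2+0.75\gamma)pqt$. All weights lie in $[0,4pq]$, so \eqref{eq:weak} follows from Hoeffding's inequality for sampling without replacement~\cite{Hoe}.

Fix a $(j-1)$-set $b$, and count the families of $q$ weak sets containing it. By \eqref{eq:weak} and Markov's inequality, $b$ lies in more than $\eps n/4$ weak sets with probability at most $(8/\eps)^qe^{-\gamma^2t/400}\le e^{-3ct}$.

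We turn to bad sets. The \emph{witness} of a bad set $a$ consists of $a$ and, if $a$ is not weak, the witnesses of the earlier bad sets that caused it to become bad. Witnesses are connected. In a union of witnesses, each member is weak or lies in at least $\gamma pt/12$ edges containing another member.

Suppose that $b$ lies in more than $4q$ bad sets. If all witnesses have size at most $4q$, consider the witnesses of these sets, and let $u$ be any $j$-set containing $b$. Otherwise let $u$ be the first bad set whose witness is larger, and consider the witnesses of the sets that caused $u$ to become bad. Either way, we have witnesses of size at most $4q$ whose union has size at least $4q$, and each has a member sharing at least $j-1$ vertices with $u$. Take one of size greater than $2q$ if there is one, and otherwise add them one at a time until their union first exceeds $2q$. This gives a cluster $\cS$ that is a union of witnesses, with $V(\cS)\subset Y$.

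Either $\cS$ has $q$ weak members, or $\ell(\cS)\ge q\gamma pt/(12k)\ge2t$. For a fixed cluster we have $\PP(V(\cS)\subset Y)\le(2t/n)^{|V(\cS)|}$. By (P5) and \eqref{eq:weak}, the probability that such a cluster exists is at most
$$
e^{ct}\,2^{4q}\,e^{-\gamma^2t/400}+e^{-t/2}\le e^{-3ct}.
$$
A union bound completes the proof.
\end{proof}

Lemmas~\ref{lem:safe}(ii), \ref{lem:supported} and~\ref{lem:smooth} have the following immediate consequence.

\begin{corollary}\label{cor:typical}
Let $s\le t\le\beta n$. With probability at least $1-e^{-2ct}$, a random $t$-set $Y\subset\Omega$ is \emph{typical}, meaning that every $(j-1)$-tuple $b$ in $Y$ satisfies the following.
\begin{enumerate}[(T1)]
\item For all but an $\eps$-proportion of the vertices $z\in Y\setminus b$, the state $(Y,(z,b))$ is safe and is $d$-supported for all $d\le2L$.
\item For all but an $\eps$-proportion of the vertices $x\in\Omega\setminus Y$, the state $(Y+x,(b,x))$ is safe and $b+x$ is not weak.
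\end{enumerate}
\end{corollary}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:proof}

Let $\cR$, $t_0$ and $T$ be as in the theorem. Fix an integer $t^*\le T/2$ and the \emph{window} $I:=[t^*-L,t^*+L]$. A state of level $t\in I$ is called \emph{supported} if it is $(t-t^*+L)$-supported. No state of any other level is called supported.

A state that is unsafe or unsupported may behave badly, so we let the richness of its set decide how it is counted. For a state $\omega=(Y,a)$, define
$$
\varphi_0(\omega):=\one[\omega\in\cR\text{ and $\omega$ is safe}],\qquad
\varphi_1(\omega):=\one[\omega\in\cR\text{ or $\omega$ is unsupported}].
$$
Thus $\varphi_0\le\one_\cR\le\varphi_1$, with equality at states that are safe and supported. Let $\chi(Y)$ be the indicator that $Y$ is rich, and set $\varphi(\omega):=\varphi_{\chi(Y)}(\omega)$.

Now let $\omega=(Y,(z,b))$ be a uniformly random state of level $t$, and let $\omega'$ be its shift by a uniformly random $x\in\Omega\setminus Y$, whether or not this is a successor. Then $\omega'$ is a uniformly random state of level $t+1$. Put $\varphi^*:=\varphi_{\chi(Y)}(\omega')$ and
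$$
\Phi_t:=\EE\varphi(\omega),\qquad m_t:=\PP\big(\varphi(\omega)\ne\chi(Y)\big),\qquad D_t:=\PP\big(\varphi(\omega)\ne\varphi(\omega')\big).
$$
Finally, let $\err_t:=e^{-2ct_0}$ if $t,t+1\in I$, and $\err_t:=e^{-2ct_0}+P_t+P_{t+1}$ otherwise.

In the language of~\cite{CKK}, the step from $\omega$ to $\omega'$ is a jump to $x$ and a pivot at $b$. We group the steps by $x$ in the first proposition below, and by $b$ in the second. We show how they imply Theorem~\ref{thm:growth} before proving them.

\begin{proposition}\label{prop:jumps}
For $t_0\le t<T$ we have $\PP\big(\varphi(\omega')\ne\varphi^*\big)\le\eps B_t+O(\err_t)$.
\end{proposition}

\begin{proposition}\label{prop:pivots}
For $t_0\le t<T$ we have
$$
\EE\varphi^*-\Phi_t\ge\frac\gamma5\,\PP\big(\varphi(\omega)\ne\varphi^*\big)-8\eps m_t-O(\err_t).
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The two propositions give
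\begin{equation}\label{eq:step}
\Phi_{t+1}-\Phi_t\ge\frac\gamma5D_t-8\eps(m_t+B_t)-O(\err_t)
\end{equation}
for $t_0\le t<T$. This also holds for $t<t_0$, where $\varphi(\omega)=0$ and so $\Phi_{t+1}-\Phi_t=D_t$.

For any $Y$, at most half of the ends $a$ satisfy $\varphi(Y,a)\ne\chi(Y)$. Hence $m_t$ is at most the probability that $\varphi(Y,a)\ne\varphi(Y,a')$ for two independent random ends. These two states coincide once both have been shifted by the same $j$ random vertices. So $m_t\le2(D_t+\dots+D_{t+j-1})$. Also $B_t\le m_t+D_t+m_{t+1}$, and therefore
\begin{equation}\label{eq:mix}
m_t+B_t\le7(D_t+\dots+D_{t+j})\qquad\text{for }t\le T-k.
\end{equation}

We average \eqref{eq:step} and \eqref{eq:mix} with the weights $w_{t-t^*}$. The levels above $T-k$ contribute $O(\theta^{T/2})$, and $\theta^L\le n^{-4}$. Thus all error terms together are $O(E)$, where
$$
E:=n^{-4}\big(\overline P_{t^*-L}+\overline P_{t^*+L}\big)+e^{-2ct_0}.
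$$
Consecutive weights differ by a factor of $\theta$, and $\theta^{-k}\le2$. So \eqref{eq:mix} gives $\overline m_{t^*}+\overline B_{t^*}\le14k\overline D_{t^*}+O(E)$. Since $|\Phi_t-P_t|\le m_t$, we obtain
\begin{align*}
\overline P_{t^*+1}-\overline P_{t^*}&\ge\overline\Phi_{t^*+1}-\overline\Phi_{t^*}-(\theta^{-1}-1)\overline m_{t^*}\\
&\ge\Big(\frac{\gamma}{70k}-8\eps-\frac{\gamma}{280k}\Big)\big(\overline m_{t^*}+\overline B_{t^*}\big)-O(E).
\end{align*}
Consequently
\begin{equation}\label{eq:key}
\frac{\gamma}{140k}\big(\overline m_{t^*}+\overline B_{t^*}\big)\le\overline P_{t^*+1}-\overline P_{t^*}+O(E).
\end{equation}

\emph{Part (a).} Let $t\in I$, and let $Y$ be a typical $t$-set that is rich but not full. By (T1), we have $\varphi(Y,a)=0$ for at least an $\eps$-proportion of the ends. So $Q_t\le m_t/\eps+e^{-2ct_0}$. For $t\notin I$ we use $Q_t\le P_t$. Hence $\overline Q_{t^*}\le\overline m_{t^*}/\eps+O(E)$, and (a) at $t^*$ follows on multiplying \eqref{eq:key} by $\eps^{-2}$.

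\emph{Part (b).} By (T1), we have $|\Phi_t-\rho_t|\le2\eps$ for all $t\in I$. First take $t^*=t_0$, and let $i_0:=\lceil\eps^{-1/3}\rceil$. By \eqref{eq:step}, $\Phi_t$ falls by at most $17\eps$ per step inside the window. So for $t_0\le t\le t_0+2i_0$,
$$
1-P_t\le2(1-\rho_t)=O(\eps^{2/3}).
$$
As $\theta^{i_0}\le\eps$, this gives $1-\overline P_{t_0+i_0}=O(\eps^{2/3})$. By \eqref{eq:key}, we have $\overline P_{t+1}\ge\overline P_t-O(n^{-4})$ for every $t\le T/2$. Hence $1-\overline P_t=O(\eps^{2/3})$ for $2t_0\le t\le T/2$. For such $t$, take $t^*=t$. Then \eqref{eq:key} shows that $m_t=O(\eps^{2/3})$, and so
$$
1-\rho_t\le(1-P_t)+m_t+2\eps=O(\eps^{2/3})\le\sqrt\eps.
$$

\emph{Part (c).} We first reduce to safe states. In this part, as in its application in Lemma~\ref{lem:start}, we read the condition $\rho(Y)>0$ as referring to states that the search has actually reached from an earlier level. Precisely, we bound the proportion $\pi$ of $2t_0$-sets $Y$ for which there is a chain of states in $\cR$, each a successor of the previous one, that starts at level $t_0$ and finishes at some $(Y,a)$.\footnote{Thus part (c) is asserted for families in which every state of level greater than $t_0$ has a predecessor in the family. This holds for the families $\cR_i$ in Lemma~\ref{lem:start}: there $W_i=\emptyset$, so deleting the last vertex of a path gives such a predecessor.}

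The states of such a chain have distinct ends. By Lemma~\ref{lem:safe}(ii), one of the last $q+1$ of them is safe. Since $q=o(n)$, the set in this safe state is contained in $e^{o(n)}$ sets of size $2t_0$. So for some $t\in[2t_0-q,2t_0]$, the safe members of $\cR$ form a proportion at least $e^{-o(n)}\pi$ of the states of level $t$. Take $t^*=t$. These states have $\varphi=1$, so \eqref{eq:key} gives
$$
e^{-o(n)}\pi\le\Phi_t\le P_t+m_t=O\big(P_t+\overline P_{t+1}+E\big).
$$
Finally, for $t'\le2t_0+L$ we have $\overline P_{t'}\le\sum_{u=t_0}^{3t_0}P_u+\theta^{t_0-L}$, and the required bound follows.
\end{proof}

\subsection{Jumps: proof of Proposition~\ref{prop:jumps}}

We can have $\varphi(\omega')\ne\varphi^*$ only if $\chi(Y)\ne\chi(Y+x)$. This has probability $B_t\le P_t+P_{t+1}$, so we may assume that $t,t+1\in I$. In addition, $\omega'$ must be unsafe or unsupported.

Condition on $Y$ and $x$, and on all entries of $b$ except the first. This first entry exists because $k\ge3$. It is the first entry of the end of $\omega'$, and it is uniformly distributed among the remaining vertices of $Y+x$. If $Y+x$ is typical, then by (T1) the state $\omega'$ is unsafe or unsupported with conditional probability at most $\eps$. The proposition now follows from Corollary~\ref{cor:typical}.\qed

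\medskip
This is where smoothness is essential. The vertices $x$ that change the richness of $Y$ may be very rare, so a bound on the total number of exceptional ends would not suffice.

\subsection{Pivots: proof of Proposition~\ref{prop:pivots}}

Condition on $Y$ and $b$. At a cost of $O(\err_t)$, we may assume that $Y$ is typical, and that $t,t+1\in I$ if $Y$ is rich. Consider the bipartite graph between $Y\setminus b$ and $\Omega\setminus Y$ in which $z$ is adjacent to $x$ when $b+z+x\in G$. The \emph{density} of a subset of either side is its size relative to that side.

\begin{claim}\label{claim:expand}
Let $Z\subset Y\setminus b$ and $Z'\subset\Omega\setminus Y$ have densities $\alpha$ and $\alpha'$.
\begin{enumerate}[(i)]
\item If every vertex of $Z$ is adjacent to at least $(1/2+\gamma/2)pn$ vertices of $Z'$, then $\alpha'\ge1/2+\gamma/4$ or $\alpha\le\eps\alpha'$.
\item If every vertex of $Z'$ is adjacent to at least $(1/2+\gamma/2)pt$ vertices of $Z$, then $\alpha\ge1/2+\gamma/4$ or $\alpha'\le\eps\alpha$.
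\end{enumerate}
\end{claim}

\begin{proof}
In (i), suppose that $\alpha'<1/2+\gamma/4$. Then (P1) gives $\gamma pn|Z|/4\le A\sqrt{pn|Z|\alpha'n}$, so $|Z|\le16A^2\alpha't/(\gamma^2pt)$. In (ii), suppose that $\alpha<1/2+\gamma/4$. Then (P1) gives $\gamma pt|Z'|/4\le A\sqrt{pn\alpha t|Z'|}$, so $|Z'|\le16A^2\alpha n/(\gamma^2pt)$. Both conclusions follow because $pt\ge K$.
\end{proof}

Let $S$ be the set of $z\in Y\setminus b$ for which $\varphi(\omega)=1$, and let $S'$ be the set of $x\in\Omega\setminus Y$ for which $\varphi^*=1$. Denote their densities by $\sigma$ and $\sigma'$. The conditional probability that $\varphi(\omega)\ne\varphi^*$ is
$$
\psi:=\sigma(1-\sigma')+\sigma'(1-\sigma)\le\min\{\sigma+\sigma',\,2-\sigma-\sigma'\}.
$$
It suffices to prove that
\begin{equation}\label{eq:line}
\sigma'-\sigma\ge\frac\gamma5\psi-8\eps|\sigma-\chi(Y)|,
\end{equation}
since the proposition then follows by averaging over $Y$ and $b$. There are four cases.

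\emph{Case 1: $Y$ is not rich and $\sigma\le1/2$.} The vertices of $S$ correspond to safe states in $\cR$. By Lemma~\ref{lem:safe}(i), each is adjacent to at least $(1/2+\gamma/2)pn$ vertices of $S'$. Claim~\ref{claim:expand}(i) gives $\sigma'\ge(1+\gamma/2)\sigma$, and hence $\sigma'-\sigma\ge\gamma(\sigma+\sigma')/5$.

\emph{Case 2: $Y$ is not rich and $\sigma>1/2$.} Let $Z'$ consist of the vertices $x\notin S'$ for which $\omega'$ is safe and $b+x$ is not weak. For such $x$ we have $\omega'\notin\cR$, so $x$ is adjacent to no vertex of $S$. Claim~\ref{claim:expand}(ii), applied to the complement of $S$, shows that $Z'$ has density at most $\eps$. By (T2), we have $1-\sigma'\le2\eps$. Hence $\psi\le\sigma'-\sigma+4\eps\le\sigma'-\sigma+8\eps\sigma$.

\emph{Case 3: $Y$ is rich and $\sigma'\ge1/2$.} If $x\notin S'$, then $\omega'$ is supported and not in $\cR$. It therefore has at least $(1/2+\gamma/2)pt$ supported predecessors, none of which is in $\cR$. These correspond to vertices outside $S$. Claim~\ref{claim:expand}(ii), applied to the complements of $S$ and $S'$, gives $1-\sigma\ge(1+\gamma/2)(1-\sigma')$. Hence $\sigma'-\sigma\ge\gamma(2-\sigma-\sigma')/5$.

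\emph{Case 4: $Y$ is rich and $\sigma'<1/2$.} Let $Z$ consist of the vertices $z\in S$ for which $\omega$ is safe and supported. These states lie in $\cR$, so each such $z$ is adjacent to at least $(1/2+\gamma/2)pn$ vertices of $S'$. By Claim~\ref{claim:expand}(i), the density of $Z$ is at most $\eps$. By (T1), we have $\sigma\le2\eps$. Hence $\psi\le\sigma'-\sigma+4\eps\le\sigma'-\sigma+8\eps(1-\sigma)$.

In each case \eqref{eq:line} holds.\qed

\section{Concluding remarks}

\subsection{Smaller densities}
Below $\log n/n$ the codegree hypothesis cannot be met, but one may instead require that each $(k-1)$-set keeps a $(1/2+\gamma)$-proportion of its own neighbours. For $p\ge C\log n/n$, Theorem~\ref{thm:main} shows that this forces a tight Hamilton cycle.

\begin{question}
Does this remain true for $p\ge C/n$?
\end{question}

Our argument does not answer this. Besides using concentration of the codegrees, it makes about $\log n$ rounds, each of which fixes on the order of $1/p$ vertices.

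\subsection{Algorithms}
The search we analyse has exponentially many states, so the proof gives no efficient algorithm. We do not know whether a tight Hamilton cycle can be found in polynomial time when $p=C\log n/n$, even in $\cH^k(n,p)$ itself.

\appendix

\section{Properties of the random hypergraph}\label{app:host}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
(P1). We use the following case of~\cite[Theorem~5.2]{LR}. For every $r>0$ there is a constant $A$ such that, if $Np\ge\log N$, then with probability at least $1-N^{-r}$ the adjacency matrix of $G(N,p)$ differs from its expectation by at most $A\sqrt{Np}$ in operator norm. The link of a $(k-2)$-set is distributed as $G(n-k+2,p)$. Taking $r=k$ and a union bound gives (P1).

(P2). For fixed $\cS$ and $Z$, the count $X$ is a sum of independent variables with values in $[0,k]$, and $\EE X\le p|\cS||Z|$. Hence $\EE e^{X/k}\le\exp(2p|\cS||Z|/k)$. The stated bound thus fails with probability at most $n^{-k|\cS|}e^{-n}$, and we sum over $\cS$ and $Z$.

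(P3). At most $|\cS|^2$ $k$-sets contain two members of $\cS$, and $|\cS|p=O(1)$. With $f:=k|\cS|\log n$, we get $\PP(\ell(\cS)\ge f)\le(e|\cS|^2p/f)^f\le n^{-k|\cS|}$. The sum over non-empty $\cS$ is $o(1)$.

(P4). The failure probability is at most $\sum_{k\le v\le\log^3n}n^v(v^kp)^{2v}=o(1)$.

(P5). Consider a cluster with $g$ members, labelled in any of $g!$ ways. By exploring its components, we can describe it by the set $u$ and one of the following rules for each label.
\begin{enumerate}[(1)]
\item The member is obtained from $u$ by replacing one vertex, possibly by itself.
\item The member is obtained from a specified earlier member by replacing one vertex, and the union of the two is an edge of $\Gamma$ not used before.
\item The member is a $j$-subset of the edge used by a specified earlier member.
\end{enumerate}
Fix everything except the replacement vertices, and choose these one at a time. Each is one of at most $g+j\le t$ vertices already seen, or is new and carries a factor $2t/n$. So each choice contributes at most $3t$ to the weighted sum. Every use of rule~(2) contributes a further factor $p$ to its expectation. The first sum in (P5) therefore has expectation at most
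$$
n^j\sum_{2q<g\le4q}\frac{(3jt+3jptg+kg)^g}{g!}\le n^k(20kpt)^{4q}\le e^{ct/2}.
$$
Here we used $t/g\le pt$, $q=O(1/p)$ and $pt\ge K$.

A description uses at most $4q\le t$ edges. If $\ell(\cS)\ge2t$, then $\Gamma$ has $t$ further edges among at most $8q^2$ specified $k$-sets. This has probability at most $(8eq^2p/t)^t\le e^{-t}$. So the second sum has expectation at most $e^{ct/2-t}$. Markov's inequality and a union bound over $t\ge s$ give (P5).
\end{proof}

\section{Restrictions}\label{app:restrict}

\begin{proof}[Proof of Lemma~\ref{lem:restrict}]
View $(Y_1,\dots,Y_M)$ as a colouring of $\Omega$, in which the other $u_0:=|\Omega|-U$ vertices have colour $0$. For each vector of class sizes, consider the real functions on colourings, with the inner product given by the uniform measure. Let $\Delta:=\sum_\tau(\mathrm{Id}-\tau)$, where $\tau$ runs over the transpositions of $\Omega$. This operator is self-adjoint, and for a random colouring $\omega$ we have
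$$
\langle g,\Delta g\rangle=\frac12\sum_\tau\EE\big(g(\omega)-g(\tau\omega)\big)^2.
$$

Let $f:=\one_\cA$. An exchange between two non-zero colours can be carried out by three exchanges with colour $0$, using a random auxiliary vertex of colour $0$. Each of the three is a uniformly random exchange of its kind, applied to a uniformly random colouring. Since $U\le u_0$, it follows that
\begin{equation}\label{eq:dirichlet}
\langle f,\Delta f\rangle\le\kappa\mu\Big(Uu_0+\frac32U^2\Big)\le3\kappa\mu Uu_0.
\end{equation}

Let $g$ be a function on colourings with class sizes $v_0,\dots,v_M$. Define $R_ig$, on colourings with one vertex fewer of colour $i$, as the average of $g$ over all ways of recolouring a vertex from $0$ to $i$. Then
$$
\|g\|^2-\|R_ig\|^2=\frac12\EE\big(g(\omega)-g(\tilde\omega)\big)^2,
$$
where $\tilde\omega$ arises from $\omega$ by recolouring a random vertex from $i$ to $0$, and then a random vertex from $0$ to $i$. If $\tilde\omega\ne\omega$, then $\tilde\omega=\tau\omega$ for a transposition $\tau$, and each $\tau$ occurs with probability at most $1/(v_iv_0)$. Hence, if $\Delta g=\lambda g$, then
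$$
\|R_ig\|^2\ge\Big(1-\frac{\lambda}{v_iv_0}\Big)_+\|g\|^2.
$$
Moreover $R_i$ commutes with permutations of $\Omega$, so $\Delta R_ig=\lambda R_ig$. In particular, distinct eigenspaces have orthogonal images.

Now $\PP(\cA\mid\bW)=R_1^s\cdots R_M^sf$. Throughout these $Ms$ steps we have $v_iv_0\ge N:=(\min_lu_l-s)u_0$. Decomposing $f=\sum_\lambda f_\lambda$ into eigenfunctions, we obtain
$$
\EE\big[\PP(\cA\mid\bW)^2\big]\ge\sum_\lambda\Big(1-\frac\lambda N\Big)_+^{Ms}\|f_\lambda\|^2\ge\mu\Big(1-\frac{\langle f,\Delta f\rangle}{\mu N}\Big)_+^{Ms}.
$$
The last step is Jensen's inequality, as $\sum_\lambda\|f_\lambda\|^2=\mu$. The lemma follows from \eqref{eq:dirichlet}.
\end{proof}

\end{document}
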